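\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bar k}
\newcommand{\bh}{\bar h}
\newcommand{\bo}{\bar\omega}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\Seff}{\Sigma^{\mathsf{eff}}}

\title{Efficient Inference for Heteroskedastic PCA with Missing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

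\begin{abstract}
Yan, Chen and Fan proved that the rows of the \textsf{HeteroPCA} subspace estimate are approximately Gaussian under missing data and heteroskedastic noise. Their covariance is not optimal, and they conjectured that optimality requires a further refinement. We give a polynomial-time refinement whose rows are approximately Gaussian with the Cram\'er--Rao covariance when the noise is Gaussian, together with data-driven confidence regions that remain valid for sub-Gaussian noise. The result holds at their sampling rates, down to $p\approx1/\sqrt{nd}$, where the individual samples cannot be completed. It excludes only the case in which the noise level and the number of observed entries per sample are both polynomially small. For rank $r\ge2$ we show that such an exception is necessary. The row-wise minimax rate has a phase transition at $nd^rp^{r+1}\approx1$, below which the Cram\'er--Rao bound can be unattainable even in order. We determine this rate up to constants at every admissible noise level, outside a polylogarithmic window around the transition.
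\end{abstract}

\noindent\textbf{Keywords:} principal component analysis, missing data, heteroskedastic noise, confidence regions, asymptotic efficiency, minimax rates

\section{Introduction}

Spectral methods for principal component analysis (PCA) replace missing entries by zeros and rescale. The missingness then acts as a second source of noise, and confidence regions built on such methods stay wide even when the observed entries are almost exact. This paper asks how small a valid confidence region for the principal subspace can be, and how to compute one of that size.

\subsection{Problem formulation}

\paragraph{Model.} We use the model of Yan, Chen and Fan \cite{YCF}. Let
\[
y_j=B^\star f_j+\eta_j\in\R^d,\qquad B^\star=U^\star\Sigma^\star,\qquad f_j\sim\mathcal N(0,I_r),\qquad 1\le j\le n .
\]
Here $U^\star\in\R^{d\times r}$ has orthonormal columns, and $\Sigma^\star$ is diagonal with entries $\sigma_1^\star\ge\dots\ge\sigma_r^\star>0$. The noise entry $\eta_{ij}$ has mean zero, unknown variance $\omega_i^{\star2}>0$, and sub-Gaussian norm $O(\omega_i^\star)$. We put $\Psi=\mathsf{diag}(\omega_i^{\star2})$. The vector $y_j$ is seen only on a set $\Omega_j\subseteq[d]$ that contains each index with probability $p\in(0,1]$. All factors, noise entries and sampling indicators are independent, and $p$ and $r$ are known. We write $Y_j$ for $y_j$ with its missing entries set to zero. The goal is inference on each row of $U^\star$, up to a global rotation.

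Three numbers describe the problem:
\[
k=dp,\qquad m=np,\qquad \psi=d\omega_{\max}^2/\sigma_r^{\star2}.
\]
They are the expected number of observations per sample, the expected number per row, and the entrywise noise-to-signal ratio. With $\bk=k\wedge1$, set
\begin{equation}\label{eq:N}
\tau=\frac{k}{1+k+\psi},\qquad N=\frac{m\tau}{1+\psi}=\Big[\frac{1+\psi}{m}+\frac{(1+\psi)^2}{mk}\Big]^{-1},\qquad N_r=m\bk^r .
\end{equation}
Up to constants, $N_r$ is the expected number of samples in which a given row is observed along with at least $r$ others.

\paragraph{What prior work leaves open.} The main theorem of \cite{YCF} gives a Gaussian approximation for each row of the \textsf{HeteroPCA} estimate \cite{ZCW} once $N$ exceeds a power of $\log(n+d)$. If $p$ is bounded away from one, the covariance of a typical row has order $1/(dN)$, which does not vanish with the noise. The authors point out this loss, conjecture that a subsequent refinement is needed for minimax optimality, and leave the problem open \cite[Section~7]{YCF}. Efficient inference is known for matrix completion and related factor models \cite{CFMY,HG}. That theory needs $k$ to exceed a power of the logarithm, so that every factor $f_j$ can be estimated. The range of \cite{YCF} includes $k=O(1)$ and even $k\to0$.

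\subsection{Our contributions}

All results hold under the sampling and noise conditions of \cite[Theorem~1]{YCF}.
\begin{itemize}
\item \emph{Efficient distributional theory.} Suppose $k+\psi\ge(N\wedge d)^{-c_0}$ for a constant $c_0=c_0(r)>0$. For Gaussian noise we replace the covariance in \cite[Theorem~1]{YCF} by the Cram\'er--Rao covariance of an oracle who knows the parameters of all other rows (Theorem~\ref{thm:main}). No estimator does better in the local asymptotic minimax sense (Theorem~\ref{thm:lam}).
\item \emph{Confidence regions.} The associated regions are data-driven and valid for all sub-Gaussian noise (Theorem~\ref{thm:cr}).
\item \emph{The minimax rate and a phase transition.} When $\psi\le\bk^{r-1}$, the squared row-wise minimax rate is $\psi/(dN_r)$ if $N_r\ge\log^3(n+d)$, and $1/(dN)$ if $N_r\le1/10$. When $\psi>\bk^{r-1}$, it is $1/(dN)$. It follows that for $r\ge2$ the condition in the first item cannot be dropped (Theorems~\ref{thm:reg} and~\ref{thm:minimax}).
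\end{itemize}

\subsection{Paper organization}

Section~\ref{sec:alg} describes the algorithms, and Section~\ref{sec:theory} states the results. Sections~\ref{sec:related} and~\ref{sec:disc} cover related work and the remaining gaps. The proofs are in the appendices.

\subsection{Notation}

Let $L=\log(n+d)$. Limits are taken as $n+d\to\infty$. We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell_1$ norms, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_{2,\infty}$ for the largest row norm. The vector $\be_i$ is a standard basis vector. Rows are written as column vectors: $b_i,x_i,\Delta_i$ are the $i$th rows of $B,X,\Delta$. The submatrix with rows in $S$ is $X_S$. The orthogonal polar factor of a square matrix is $\sgn(\cdot)$, and $\Pi=[I_r,0]\in\R^{r\times(r+1)}$. Between symmetric matrices, $\lesssim$ and $\asymp$ refer to the semidefinite order. Constants $c,C$ may change from line to line.

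\section{The estimation algorithms: refining \textsf{HeteroPCA}}\label{sec:alg}

\paragraph{Initialization.} Run \textsf{HeteroPCA} \cite[Algorithm~2]{YCF} for $CL$ iterations on $\lfloor n/\sqrt L\rfloor$ samples, and let $B^0$ be the product of its outputs $U$ and $\Sigma$. Put $T=\lceil10\log_2(n+d)\rceil$, and set aside $2T+4$ \emph{small batches} of $\lfloor n/L^{3/2}\rfloor$ samples each. The other $n_*=(1-o(1))n$ samples form the \emph{main batch}. Assign each row independently and uniformly to one of three blocks $H_0,H_1,H_2$.

For $S\subseteq[d]$, let $A_S$ be $(B_S^{0\top}B_S^0)^{-1}B_S^{0\top}$, padded with zeros to size $r\times d$, and let $A_a=A_{H_a}$. Call $S$ \emph{balanced} if
\[
B_S^{0\top}B_S^0\succeq c_1(|S|+k)\,B^{0\top}B^0/d,
\]
where $c_1$ is a sufficiently small constant. If any quantity below is undefined, the output is arbitrary.

\paragraph{One refinement step.} Let $X\in\R^{d\times r}$ be the current estimate. For a block $H_a$, a sample $j$ and a row $i\notin H_a$, put $S=\Omega_j\cap H_a$. There are two modes.
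\begin{itemize}
\item \emph{Moment mode.} Every sample is $a$-admissible, $z_j^a=p^{-1}A_aY_j$, and $e^a_{ij}=y_{ij}$.
\item \emph{Regression mode.} Sample $j$ is $a$-admissible if $S$ is balanced. Then $z_j^a=A_SY_j$ and $e^a_{ij}=y_{ij}-x_i^\top(A_SX)^{-1}z_j^a$.
\end{itemize}
Given a batch, let $t_i^a$ be the average of $z_j^ae_{ij}^a$ over its $a$-admissible samples with $i\in\Omega_j$. Put $a(i)=2$ for $i\in H_1$ and $a(i)=1$ otherwise. Then $X^+=\mathsf{Step}(X)$ has rows
\begin{equation}\label{eq:step}
x_i^+=x_i+t_i^{a(i)}-\sum_{i'\in H_0}(x_i^\top A_0\be_{i'})\,t_{i'}^{a(i)} .
\end{equation}
The last term preserves the normalization $A_0X=I$.

\begin{algo}[Refinement]\label{alg:refine}\leavevmode
\begin{enumerate}
\item Starting from $B^0$, apply $\mathsf{Step}$ with $T$ fresh small batches in turn.
\item In regression mode only, fix $i\in H_0$ and average $(e^1_{ij})^2$ over the $1$-admissible samples with $i\in\Omega_j$ in a fresh small batch. If the average is below $(n+d)^{-12}\|B^0\|_{\mathrm F}^2/d$, take any number $T_{\rm cyc}\ge\log_2(1/\psi)$ of further steps, cycling through the batches of stage~1.
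\item Apply $\mathsf{Step}$ with $T$ more fresh small batches.
\end{enumerate}
\end{algo}

Stage 2 matters only when the noise is extremely small.

\paragraph{Nuisance parameters.} On one small batch, $\mathsf{Fit}(X)$ returns $(X^+,\Lambda^+,\Psi^+)$, where $X^+=\mathsf{Step}(X)$. The matrix $\Lambda^+$ is the symmetric part of the batch average of
\[
p^{-2}(A_1X^+)^{-1}A_1Y_jY_j^\top A_2^\top(A_2X^+)^{-\top}.
\]
The matrix $\Psi^+$ is diagonal. In moment mode, $\Psi^+_{ii}=\overline{y_i^2}-x_i^{+\top}\Lambda^+x_i^+$, where $\overline{y_i^2}$ is the average of the observed $y_{ij}^2$. In regression mode, let $H_a,H_{a'}$ be the two blocks not containing $i$. Then $\Psi^+_{ii}$ is the average of $e^a_{ij}e^{a'}_{ij}$ over the samples with $i\in\Omega_j$ that are admissible for both.

\begin{algo}[Efficient estimation]\label{alg:eff}\leavevmode
\begin{enumerate}
\item Compute $\overline{y_1^2}-|b_1^0|^2$ on a fresh small batch. Use regression mode if it is at most $p\|B^0\|_{\mathrm F}^2$, and moment mode otherwise. Let $X$ be the output of Algorithm~\ref{alg:refine}.
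\item On two fresh small batches compute $(\hat B,\hat\Lambda,\hat\Psi)=\mathsf{Fit}(X)$ and $(\check B,\check\Lambda,\check\Psi)=\mathsf{Fit}(\hat B)$. Put $\hat\Theta=\hat B\hat B^\top+\hat\Psi$ and $\check\Theta=\check B\check\Lambda\check B^\top+\check\Psi$.
\item For $j$ in the main batch, let $K_j$ be the inverse of the $\Omega_j\times\Omega_j$ block of $\hat\Theta$, padded with zeros. For each $l$, with $P=[\hat B,\be_l]$, compute
\begin{gather*}
s_{lj}=P^\top K_j(Y_jY_j^\top-\check\Theta)K_j\be_l,\qquad
J_l=\sum_jP^\top\big[(\be_l^\top K_j\be_l)K_j+K_j\be_l\be_l^\top K_j\big]P,\\
\tilde b_l=\check b_l+\Pi J_l^{-1}\sum_js_{lj},\qquad
\hat V_l=\Pi J_l^{-1}\Big(\sum_js_{lj}s_{lj}^\top\Big)J_l^{-1}\Pi^\top .
\end{gather*}
\item Output $\Sigma=(\tilde B^\top\tilde B)^{1/2}$, $U=\tilde B\Sigma^{-1}$ and the matrices $\hat V_l$.
\end{enumerate}
\end{algo}

Stage 3 is one step of Fisher scoring for the Gaussian likelihood, with the factors integrated out.

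\section{Distributional theory and inference procedures}\label{sec:theory}

\subsection{Key quantities and assumptions}

\begin{assumption}\label{as}
The rank $r$ is fixed. The quantities $\kappa=\sigma_1^{\star2}/\sigma_r^{\star2}$, $\mu=d\|U^\star\|_{2,\infty}^2/r$ and $\kappa_\omega=\omega_{\max}^2/\omega_{\min}^2$ are bounded, and
\[
d\gtrsim L^5,\qquad m\gtrsim L^7,\qquad mk\gtrsim L^9,\qquad \psi\lesssim\min\{m/L^6,\ \sqrt{mk}/L^{7/2}\}.
\]
\end{assumption}

These are the conditions of \cite[Theorem~1]{YCF}, without its requirement that $p$ equal one or be bounded away from one. They imply $N\gtrsim L^6$.

Fix a row $l$, and let $S\subseteq[d]\setminus\{l\}$ contain each index independently with probability $p$. Define
\begin{equation}\label{eq:cond}
C_S=\Big(I+\sum_{i\in S}\frac{b_i^\star b_i^{\star\top}}{\omega_i^{\star2}}\Big)^{-1},\qquad
\hat f=C_S\sum_{i\in S}\frac{b_i^\star y_i}{\omega_i^{\star2}},\qquad
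v=\omega_l^{\star2}+b_l^{\star\top}C_Sb_l^\star ,
\end{equation}
where the $y_i$ are the coordinates of one sample. For Gaussian noise, the law of $y_l$ given $y_S$ is $\mathcal N(b_l^{\star\top}\hat f,v)$. Suppose that only $b_l^\star$ and $\omega_l^\star$ are unknown. With $e=y_l-b_l^{\star\top}\hat f$ and $\bar C=\E[C_S/v^2]/\E[1/v^2]$, the efficient score and information for $b_l^\star$ are
\begin{equation}\label{eq:info}
\ell=\frac{\hat fe}{v}+(C_S-\bar C)b_l^\star\,\frac{e^2-v}{v^2},\qquad
\mathcal I_l=m\,\E\Big[\frac{I-C_S}{v}+\frac{2(C_S-\bar C)b_l^\star b_l^{\star\top}(C_S-\bar C)}{v^2}\Big].
\end{equation}
On the scale of $U^\star$, the Cram\'er--Rao covariance is
\[
\Seff_l=(\Sigma^\star)^{-1}\mathcal I_l^{-1}(\Sigma^\star)^{-1}.
\]

For an estimate $U$ with orthonormal columns, put $R=\sgn(U^\top U^\star)$. Let $\err_l(U)$ be the $l$th row of $UR-U^\star$. We set $\err_l(U)=\infty$ if $\|UR-U^\star\|>1/2$, because the alignment $R$ can then be unstable.

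\subsection{Efficient inference for the principal subspace}

\paragraph{Distributional guarantees.}

\begin{theorem}\label{thm:main}
There is $c_0=c_0(r)>0$ with the following property. Suppose that Assumption~\ref{as} holds and
\begin{equation}\label{eq:R}
k+\psi\ge(N\wedge d)^{-c_0}.
\end{equation}
Then there are deterministic matrices $\Sigma_l\lesssim\Seff_l$ such that the output of Algorithm~\ref{alg:eff} obeys
\[
\sup_{l\le d}\ \sup_{\mathcal C\subseteq\R^r\ \mathrm{convex}}\big|\PP(\err_l(U)\in\mathcal C)-\mathcal N(0,\Sigma_l)\{\mathcal C\}\big|=o(1).
\]
If the noise is Gaussian, or if $k+\psi\to\infty$, one can take $\Sigma_l=\Seff_l$. When $k+\psi\to\infty$,
\begin{equation}\label{eq:closed}
\Seff_l=(1+o(1))\,\frac{\omega_l^{\star2}}{np}\Big[(\Sigma^\star)^{-2}+\frac1p(\Sigma^\star)^{-2}(U^{\star\top}\Psi^{-1}U^\star)^{-1}(\Sigma^\star)^{-2}\Big].
\end{equation}
\end{theorem}

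Condition \eqref{eq:R} holds at every noise level if $dp\gtrsim1$. It holds at every sampling rate if $\psi\gtrsim1$, that is, if the noise in an entry is at least comparable to the signal.

\paragraph{Comparison with prior theory.} The covariance in \cite[Theorem~1]{YCF} is at least
\[
\frac{\omega_l^{\star2}+(1-p)|b_l^\star|^2}{np}\Big[(\Sigma^\star)^{-2}+\frac1p(\Sigma^\star)^{-2}\,U^{\star\top}\Psi U^\star\,(\Sigma^\star)^{-2}\Big].
\]
Formula \eqref{eq:closed} removes the term $(1-p)|b_l^\star|^2$, a gain that is unbounded as the noise decreases. It also replaces $U^{\star\top}\Psi U^\star$ by the smaller harmonic mean $(U^{\star\top}\Psi^{-1}U^\star)^{-1}$, which helps even when $p=1$.

\paragraph{Construction of confidence regions.} Let $\mathsf c_{1-\alpha}$ be the $(1-\alpha)$-quantile of the chi-square law with $r$ degrees of freedom, and define
\begin{equation}\label{eq:CR}
\mathsf{CR}_l^{1-\alpha}=\big\{u\in\R^r:\ (u-U_l)^\top\Sigma\hat V_l^{-1}\Sigma(u-U_l)\le\mathsf c_{1-\alpha}\big\}.
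\end{equation}

\begin{theorem}\label{thm:cr}
Under the conditions of Theorem~\ref{thm:main},
\begin{equation}\label{eq:cover}
\sup_{l\le d}\big|\PP\big((U^\star R^\top)_l\in\mathsf{CR}_l^{1-\alpha}\big)-(1-\alpha)\big|=o(1).
\end{equation}
Moreover, $\Sigma_l^{-1/2}R^\top\Sigma^{-1}\hat V_l\Sigma^{-1}R\,\Sigma_l^{-1/2}\to I$ in probability.
\end{theorem}

\paragraph{Optimality.} For a model with loading matrix $B_u$, we measure $\err_l$ against the basis $B_u(B_u^\top B_u)^{-1/2}$.

\begin{theorem}\label{thm:lam}
Let the noise be Gaussian, and let the conditions of Theorem~\ref{thm:main} hold. There are models $\PP_u$, $u\in\R^{r+1}$, that change only $b_l^\star$ and $\omega_l^\star$, by $o(\sigma_r^\star/\sqrt d)$ and $o(\omega_l^\star)$ for each fixed $u$, with the following property. For every estimator $\hat U$ and every compact, convex, symmetric $\mathcal C\subset\R^r$,
\[
\inf_{F\subset\R^{r+1}\ \mathrm{finite}}\ \limsup_{n+d\to\infty}\ \min_{u\in F}\ \PP_u\big(\mathcal I_l^{1/2}\Sigma^\star\err_l(\hat U)\in\mathcal C\big)\le\mathcal N(0,I)\{\mathcal C\}.
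\]
For Algorithm~\ref{alg:eff}, $\mathcal I_l^{1/2}\Sigma^\star\err_l(U)$ converges in law to $\mathcal N(0,I)$ under every $\PP_u$.
\end{theorem}

\subsection{The minimax rate and a phase transition}

We now drop \eqref{eq:R}. The \emph{regression estimator} runs Algorithm~\ref{alg:refine} in regression mode, and then applies $\mathsf{Step}$ once on the main batch to obtain $\tilde B$. The matrices $U$ and $\Sigma$ are formed from $\tilde B$ as before. Here $\hat V_l$ is the sample covariance of the terms averaged in $t_l^{a(l)}$, divided by their number. The \emph{moment estimator} is the same procedure in moment mode.

\begin{theorem}\label{thm:reg}
Suppose that Assumption~\ref{as} holds, $\psi\lesssim1+k$, and $N_r\ge L^3$. For the regression estimator, the regions \eqref{eq:CR} satisfy \eqref{eq:cover}. Each has radius of order $\sqrt{\psi/(dN_r)}$ with probability tending to one.
\end{theorem}

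Fix $(n,d,p,\psi)$ satisfying Assumption~\ref{as}. Let $\mathcal M$ consist of the rank-$r$ models with Gaussian noise, noise-to-signal ratio in $[\psi/2,2\psi]$, and $\kappa,\mu,\kappa_\omega$ bounded by a fixed constant that is at least $2$.

\begin{theorem}\label{thm:minimax}
\emph{(a)} In the following two cases, define
\[
\varrho^2=\begin{cases}\psi/(dN_r)&\text{if }\psi\le\bk^{r-1}\text{ and }N_r\ge L^3,\\[2pt]
1/(dN)&\text{if }\psi>\bk^{r-1}\text{ or }N_r\le1/10.\end{cases}
\]
Then $|\err_l(U)|=O_{\PP}(\varrho)$, uniformly over $l$ and $\mathcal M$, for the regression estimator in the first case and the moment estimator in the second. Conversely, for some constant $c>0$,
\[
\inf_{\hat U}\ \sup_{\mathcal M}\ \PP\big(|\err_l(\hat U)|\ge c\varrho\big)\ge1/3 .
\]
\emph{(b)} Suppose $r\ge2$, $N_r\le1/10$ and $\psi=o(k^{r-1})$. Then the lower bound in (a) holds already on two models at both of which $\|\Seff_l\|=o(\varrho^2)$. In particular, if $c_0>1/(r-1)$, no estimator satisfies the conclusion of Theorem~\ref{thm:main} throughout the range \eqref{eq:R}.
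\end{theorem}

For $p$ bounded away from one, this describes when refinement is needed. If $N_r\ge L^3$ and $\psi=o(\bk^{r-1})$, then \textsf{HeteroPCA} misses the minimax rate, as conjectured in \cite{YCF}. If $N_r\le1/10$ or $\psi\gtrsim\bk^{r-1}$, its worst-case rate cannot be improved. For $k\le1$ we have $N_r=nd^rp^{r+1}$.

\subsection{Key technical ingredients}

\paragraph{A bias common to all rows.} When $k=O(1)$ the factors cannot be recovered consistently, so $t_i^a$ is biased. Its mean, however, is $Fb_i-F'x_i$, with matrices $F,F'$ that do not depend on $i$. The correction in \eqref{eq:step} cancels $F'$ exactly.

\paragraph{Nuisance errors that average out.} The score for row $l$ is not orthogonal to the parameters of the other rows, and these are known no more accurately than $b_l^\star$. We show that each other row enters the expected score with weight $O(1/d)$, and that averages of the errors made by $\mathsf{Fit}$ are of smaller order. The weights come from $\hat\Theta$ and the centering from $\check\Theta$, so the weights are fixed before these errors are drawn.

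\section{Other related works}\label{sec:related}

Spectral estimators for this problem are analyzed in \cite{ZCW,CLCPC,ALP,ZC}. Zhu, Wang and Samworth \cite{ZWS} show that a spectral estimator is nearly minimax in rank one at a constant noise level. They also propose a refinement, \textsf{primePCA}, that converges geometrically without noise. Column space recovery from very few entries per sample is studied in \cite{KB,CLV,ZZNL}, where the aim is estimation. The role of $r+1$ entries per sample in noiseless identifiability is known \cite{PBN}. Inference for matrix completion is developed in \cite{CFMY,XY,HG}. With complete data, the benefit of weighting by the noise variances is established in \cite{BL,LR}.

Several of our tools are borrowed. The regression step is a relative of alternating minimization with fresh samples \cite{JNS} and of \textsf{primePCA}. The scoring step is Le Cam's one-step estimator with sample splitting. The initialization and its error bound come from \cite{ZCW,YCF}.

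\section{Discussion}\label{sec:disc}

Refining \textsf{HeteroPCA} yields efficient inference well below the sampling rate at which matrix completion is possible. Three gaps remain.
\begin{itemize}
\item \emph{The transition window.} We do not determine the minimax rate when $1/10<N_r<L^3$ and $\psi=o(\bk^{r-1})$.
\item \emph{The exponent.} The constant $c_0(r)$ from our proof is small and has not been optimized. For $r\ge2$, Theorem~\ref{thm:minimax} bounds the best exponent by $1/(r-1)$.
\item \emph{Growing parameters.} As in \cite[Theorem~1]{YCF}, the quantities $r,\kappa,\mu,\kappa_\omega$ are bounded. The general theorems in the appendix of that paper let them grow, and we have not pursued this.
\end{itemize}

\appendix

\section{Analysis of the refinement (Theorem~\ref{thm:reg})}\label{app:A}

\subsection{Preliminaries}

The algorithms are equivariant under rescaling, so in all proofs we assume $\sigma_r^{\star2}=d$. Then $|b_i^\star|\lesssim1$, $B^{\star\top}B^\star\asymp dI$, and $\psi_i:=\omega_i^{\star2}\asymp\psi$. Put
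\[
\bh=\frac1{1+k+\psi}=\frac\tau k,\qquad\gamma=(1+\psi)\bh,\qquad\text{so that}\qquad n\tau^2=Nd\gamma,\qquad \frac1{2d}\le\gamma\le1 .
\]

We use one result from \cite{YCF}, namely Lemma~18 and its proof in the arXiv version of February 2024. Under Assumption~\ref{as}, \textsf{HeteroPCA} on $n_0=\lfloor n/\sqrt L\rfloor$ samples satisfies, with probability $1-o(1)$ and for an orthogonal matrix $O$,
\[
\|B^0O-B^\star\|_{2,\infty}\le\epsilon_0:=C\sqrt{\frac{Ln}{n_0}}\Big(\frac{L^2+\psi L}{\sqrt{mk}}+\frac{L+\sqrt{\psi L}}{\sqrt m}\Big).
\]
Thus $\epsilon_0\lesssim\min\{L^{-7/4},L^{11/4}N^{-1/2}\}$. The geometric mean of these bounds with weights $9/10$ and $1/10$ gives
\begin{equation}\label{eq:eps0}
\epsilon_0L^{5/4}\lesssim N^{-1/20}.
\end{equation}
Replacing $B^0$ by $B^0O$ changes neither $UR$ nor the coverage events, so we take $O=I$. By Hoeffding's inequality, $B^{0\top}_{H_a}B^0_{H_a}\asymp dI$ for $a=0,1,2$ with probability $1-o(1)$. We condition on $B^0$ and the blocks, and assume these events. ``With high probability'' then means with probability $1-O((n+d)^{-10})$.

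The columns of $A_a$ have norm $O(1/d)$. For balanced $S$, those of $A_S$ have norm $O(1/(|S|+k))$. Define
\[
G=A_0B^\star=I+O(\epsilon_0),\qquad B=B^\star G^{-1},\qquad\Lambda=GG^\top .
\]
Then $A_0B=I$, $\|B-B^0\|_{2,\infty}\lesssim\epsilon_0$, and a sample can be written as $y=Bf+\eta$ with $f\sim\mathcal N(0,\Lambda)$. Its covariance is $\Theta=B\Lambda B^\top+\Psi$.

Three standard facts will be used. First, a linear form in $(f,\eta)$ has sub-Gaussian norm at most a constant times its standard deviation. Second, the variance of a quadratic form in $(f,\eta)$ is at most a constant times its variance under Gaussian noise. This follows by expanding in independent standardized coordinates, whose fourth moments are bounded. Third, for at most $n$ independent centered vectors $W_j$, the Rosenthal inequality of \cite[Theorem~4.1]{Pin} gives, with probability $1-(n+d)^{-20}$,
\begin{equation}\label{eq:ros}
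\Big|\sum_jW_j\Big|\lesssim\Big(L\sum_j\E|W_j|^2\Big)^{1/2}+L\max_j\big(\E|W_j|^{20L}\big)^{1/(20L)} .
\end{equation}

\subsection{A few key lemmas}

\begin{lemma}\label{lem:pattern}
Let $X$ have rows of norm $O(1)$, let $X_H^\top X_H\gtrsim dI$, and let $S$ contain each element of $H\subseteq[d]$ independently with probability $p$. For every sufficiently small constant $c>0$,
\[
\PP\big(X_S^\top X_S\succeq c(|S|+k)I\big)\asymp\bk^r,\qquad\PP\big(X_S^\top X_S\not\succeq ckI\big)\le re^{-ck}.
\]
\end{lemma}

In regression mode we assume from now on that $\psi\lesssim1+k$ and $N_r\ge L^3$. Put
\[
\rho=N^{-1/2}\ \text{ in moment mode},\qquad\rho=\sqrt{\psi/N_r}\ \text{ in regression mode}.
\]
In both cases $L^{5/4}\rho=o(1)$.

\begin{lemma}\label{lem:step}
Fix $X$ with $A_0X=I$. Put $\Delta=B-X$, and suppose $\delta:=\|\Delta\|_{2,\infty}=o(1)$. Apply $\mathsf{Step}$ on a batch of size $\theta n$, where $\theta\gtrsim L^{-3/2}$. Then
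\[
b_i-x_i^+=(I-F_{a(i)})\Delta_i-\xi_i^{a(i)}+\sum_{i'\in H_0}(x_i^\top A_0\be_{i'})\xi_{i'}^{a(i)},
\]
where $\|I-F_a\|\lesssim\epsilon_0$, and $\xi_i^a$ is $t_i^a$ minus the common mean of its terms. Let $\sigma=N^{-1/2}$ in moment mode and $\sigma=(\delta+\sqrt\psi)/\sqrt{N_r}$ in regression mode. There is an event $\mathcal E$ of high probability such that
\[
\max_i|\xi_i^a|\ind_{\mathcal E}\lesssim\sigma\sqrt{L/\theta},\qquad\E|\xi_i^a|^2\ind_{\mathcal E}\lesssim\sigma^2/\theta,
\]
and, for all fixed scalars $|c_i|\le1/d$,
\begin{equation}\label{eq:avg}
\E\Big|\sum_{i\notin H_a}c_i\xi_i^a\Big|^2\ind_{\mathcal E}\lesssim\frac{\rho^2}{\theta}\cdot
\begin{cases}1/(d\gamma)&\text{in moment mode},\\1/d+\delta^2/\psi&\text{in regression mode}.\end{cases}
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:refine}
With probability $1-o(1)$, the output of Algorithm~\ref{alg:refine} satisfies $\|B-X\|_{2,\infty}\lesssim L^{5/4}\rho$.
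\end{lemma}

\begin{lemma}\label{lem:sub}
Let $\tilde B=B+E$ with $\|E\|_{\mathrm F}^2=o(d)$ and $|E_l|\lesssim1$. Put $\Sigma=(\tilde B^\top\tilde B)^{1/2}$ and $U=\tilde B\Sigma^{-1}$. Then
\begin{gather*}
\Sigma^\star\err_l(U)=G^\top E_l+O\big(d^{-1}\|B^{\star\top}E\|+d^{-1}\|E\|_{\mathrm F}^2\big),\\
\|U-U^\star\|+\|R-I\|+d^{-1/2}\|\Sigma-\Sigma^\star\|\lesssim\epsilon_0+d^{-1/2}\|E\|_{\mathrm F}.
\end{gather*}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:reg} and of the upper bound in Theorem~\ref{thm:minimax}}

Apply Lemma~\ref{lem:step} to the main batch, with $\delta\lesssim L^{5/4}\rho$ from Lemma~\ref{lem:refine}. By \eqref{eq:eps0}, $\epsilon_0\delta=o(\rho)$. So in either mode $E=\tilde B-B$ satisfies $\E|E_i|^2\ind_{\mathcal E}\lesssim\rho^2$ for every $i$. Lemma~\ref{lem:sub} gives $|\err_l(U)|=O_{\PP}(\rho/\sqrt d)$, which is the upper bound in Theorem~\ref{thm:minimax}.

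In regression mode, $\delta^2/\psi\lesssim L^{5/2}/N_r=o(1)$. Then \eqref{eq:avg} shows that $E_l=\xi_l^{a(l)}+o_{\PP}(\rho)$ and $d^{-1}\|B^{\star\top}E\|=o_{\PP}(\rho)$. By Lemma~\ref{lem:sub},
\[
\Sigma\,(U-U^\star R^\top)_l=\Sigma R\,\err_l(U)=\xi_l^{a(l)}+o_{\PP}(\rho).
\]
Condition on which samples enter $t_l^{a(l)}$. Their number is of order $N_r\to\infty$. The terms $z_je_{lj}$ are independent, have a common mean, and have fourth moments $O(\psi^2)$; see \eqref{eq:res} below. Since $\eta_{lj}$ is independent of the other variables in the term, each term has covariance at least $\psi_l\E[z_jz_j^\top]\gtrsim\psi I$. Lyapunov's theorem and Chebyshev's inequality show that $\hat V_l\asymp\rho^2I$ with probability $1-o(1)$, and that $\hat V_l^{-1/2}\xi_l^{a(l)}\Rightarrow\mathcal N(0,I)$. This holds for any sequence of indices $l$, so it is uniform in $l$.\qed

\subsection{Proof of auxiliary lemmas}

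\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
The second bound is the matrix Chernoff inequality \cite[Theorem~1.1]{Tro}. The first event forces $|S|\ge r$, so its probability is at most $\bk^r$. If $k$ exceeds a large constant, Chebyshev's inequality shows that this probability is at least $1/2$.

Suppose instead that $k=O(1)$. The Cauchy--Binet formula gives $\sum_{|S|=r}\det(X_S)^2=\det(X_H^\top X_H)\gtrsim d^r$, and each term is $O(1)$. Hence at least $cd^r$ sets of size $r$ satisfy $X_S^\top X_S\gtrsim I$. Each is drawn with probability $p^r(1-p)^{|H|-r}\gtrsim p^r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Fix $a$. Condition on which samples are admissible and on the sets $\Omega_j\setminus H_a$, whose sizes we call $k_j$. By Lemma~\ref{lem:pattern} and Chernoff's inequality, with high probability each $t_i^a$ has $n_i\asymp\theta m$ terms in moment mode and $n_i\asymp\theta N_r\gtrsim L^{3/2}$ terms in regression mode. We work on this event.

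\emph{Step 1: the mean.} The admissible samples remain independent, and their sets $S=\Omega_j\cap H_a$ have a common law. So each term of $t_i^a$ has mean $F_ab_i-F_a'x_i$, with $F_a,F_a'$ independent of $i$ and $j$. In moment mode $F_a=A_aB\Lambda$ and $F_a'=0$. In regression mode $F_a=\E[A_S]B\Lambda$ and $F_a'=\E[zz^\top(A_SX)^{-\top}]$. Since $A_SB^0=I$, we have $F_a=I+O(\epsilon_0)$. Since $A_0B=A_0X=I$, these means contribute
\[
F_ab_i-F_a'x_i-(F_a-F_a')x_i=F_a\Delta_i
\]
to the increment in \eqref{eq:step}. This proves the identity.

\emph{Step 2: moment mode.} Given $S$, the sub-Gaussian norm of $z$ is $O((|S|+\sqrt{\psi|S|})/k)$. The square of this bound has mean $O(1/\tau)$, so $\E|zy_i|^2\lesssim(1+\psi)/\tau$. This gives the second-moment bound. After division by $n_i$, the last term in \eqref{eq:ros} is $O(L^2(1+\psi)(1+L/k)/(\theta m))$. By \eqref{eq:N}, its ratio to $\sqrt{L/(\theta N)}$ is at most $CL^{9/4}(N^{-1/2}+L/\sqrt{mk})=o(1)$. This gives the maximal bound.

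The contribution of sample $j$ to $\sum_ic_i\xi_i^a$ has variance $O(\tau^{-1}(k_j^2+\psi k_j)/(d\theta m)^2)$. Since $\E(k_j^2+\psi k_j)\le k^2/\tau$, the expected total is $O(1/(\theta n\tau^2))$. This is \eqref{eq:avg}.

\emph{Step 3: regression mode.} Since $y=Xf+(\Delta f+\eta)$,
\begin{equation}\label{eq:res}
e_i^a=\eta_i+u_i^a,\qquad u_i^a=\Delta_i^\top f-x_i^\top(A_SX)^{-1}A_S(\Delta f+\eta).
\end{equation}
Here $A_SX=I+o(1)$. Given $S$, the sub-Gaussian norms of $z$ and $u_i^a$ are $O(1)$ and $O(\delta+\sqrt{\psi/(1+k)})$. So $ze_i^a$ has sub-exponential norm $O(\delta+\sqrt\psi)$, and Bernstein's inequality gives the first two bounds.

An admissible sample contributes to $\sum_ic_i\xi_i^a$ a variance of order at most
\[
\big[k_j\psi+k_j^2\big(\delta^2+\psi/(1+k)\big)\big]\big/(d\theta N_r)^2 .
\]
Since $\E k_j^2\le k(1+k)$ and $nk\bk^r=dN_r$, the expected total is $O((\psi+(1+k)\delta^2)/(d\theta N_r))$. This implies \eqref{eq:avg}.
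\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
By Lemma~\ref{lem:step}, a step on a fresh small batch takes an error $\delta$ to at most $\delta/2+CL^{5/4}\rho$, with high probability. In regression mode this uses $L^{5/4}/\sqrt{N_r}=o(1)$. After stage~1 we therefore have $\delta\le(n+d)^{-10}+CL^{5/4}\rho$. This settles moment mode, where $\rho\ge n^{-1/2}$.

In regression mode, let $\bar e$ be the average computed in stage~2. By \eqref{eq:res} and Bernstein's inequality, $\bar e+(n+d)^{-20}\asymp\psi+(n+d)^{-20}$. If no cycling is done, then $\psi\gtrsim(n+d)^{-12}$, so $\rho\gtrsim(n+d)^{-7}$ and the lemma follows. Otherwise $\delta+\sqrt\psi\lesssim(n+d)^{-6}$, and we must analyze the reused batches.

With high probability all $|f_j|$ and $|\eta_{ij}|/\sqrt\psi$ are $O(\sqrt L)$. Then, simultaneously for all small $\Delta$ with $A_0\Delta=0$, the step on batch $s$ has the form
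\[
\Delta\mapsto\mathcal A_s\Delta+O\big(L(\|\Delta\|_{2,\infty}^2+\sqrt\psi)\big)
\]
in the $\ell_{2,\infty}$ norm. The linear map $\mathcal A_s$ is obtained by setting $\eta=0$ and replacing $X$ by $B$ in the coefficients of \eqref{eq:res} and \eqref{eq:step}. It preserves $\{A_0\Delta=0\}$. The proof of Lemma~\ref{lem:step} shows that $\|\mathcal A_s\Delta\|_{2,\infty}\le\|\Delta\|_{2,\infty}/2$ with high probability for each fixed such $\Delta$.

Any such $\Delta$ equals $\sum_{i,i'}\Delta_{ii'}(I-BA_0)\be_i\be_{i'}^\top$, a combination of $rd$ fixed matrices of bounded norm. Apply the last bound successively to these matrices along every cyclic run of $s\le T$ batches; the batches in such a run are independent. A union bound shows that all the resulting products have norm at most $Cd2^{-s}$. Since $Cd2^{-T}\le2^{-T/2}$, the product along a run of any length $s$ has norm at most $Cd2^{-s/2}$. The errors during stage~2 thus obey
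\[
\delta_s\le Cd2^{-s/2}\delta_0+CdL\sum_{s'=1}^s2^{-(s-s')/2}\big(\delta_{s'-1}^2+\sqrt\psi\big).
\]
Induction gives $\delta_s\le(n+d)^{-3}2^{-s/2}+(n+d)^2\sqrt\psi$. Stage~2 ends with error at most $2(n+d)^2\sqrt\psi$. Stage~3 reduces this to $2(n+d)^{-8}\sqrt\psi+CL^{5/4}\rho\lesssim L^{5/4}\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
The column space of $\tilde B$ is that of $U^\star+W$, where $W=EG(\Sigma^\star)^{-1}$. The matrix $V=(U^\star+W)(I+U^{\star\top}W)^{-1}$ satisfies $U^{\star\top}V=I$, and hence $V^\top V=I+O(\|W\|^2)$. Since $U^{\star\top}V(V^\top V)^{-1/2}$ is positive definite, $UR=V(V^\top V)^{-1/2}$. Reading off row $l$ gives the first claim. The second holds because both polar factors are locally Lipschitz at the well-conditioned matrix $B^\star/\sqrt d$.
\end{proof}

\section{Analysis of the scoring step (Theorems~\ref{thm:main} and~\ref{thm:cr})}\label{app:B}

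\subsection{Conventions}

Let $\chi=1+1/(k+\psi)$ and $M=N\wedge d$. \emph{In this appendix, $\lesssim$, $\asymp$ and $O(\cdot)$ may hide a factor $C\chi^{C'}$, and $\eps$ denotes a quantity of the form $C\chi^{C'}M^{-c'}$.} The exponents $C',c'>0$ depend only on $r$ and may change from line to line. Only finitely many occur, and \eqref{eq:R} gives $\chi\le2M^{c_0}$. We choose $c_0(r)$ so small that every $\eps$ tends to zero. We use $N\gtrsim L^6$ and $d\gtrsim L^5$ freely. For example, $L^{5/2}/\sqrt N\le\eps$ and $L^{3/2}/d\le\eps$.

By Bernstein's inequality and \eqref{eq:eps0}, the statistic that selects the mode is $\psi_1+O(\eps(k+\psi))$ with high probability. We condition on this event. With an ordinary constant $C$, it gives the following.
\begin{itemize}
\item In regression mode, $\psi\le Ck$. Hence $\bk\asymp\tau\asymp1$, $N_r\asymp m$, and $N_r\ge L^3$.
\item In moment mode, $k\le C\psi$. Hence $\psi\gtrsim1$, $\gamma\asymp1$, and $\tau\asymp k/\psi$.
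\end{itemize}
Put $\bo=\sqrt{\psi/(1+\psi)}$. In both modes
\[
\rho\asymp\sqrt{\psi/(m\tau)}=\bo/\sqrt N .
\]
Let $\iota=1$ in moment mode and $\iota=0$ in regression mode, and let $m_*=n_*p$.

Fix a row $l$ and a pattern $\Omega\ni l$. Put $S=\Omega\setminus\{l\}$ and $w=1+|S|/k$. We write $\E_l$ for expectation over one sample of the main batch, given $l\in\Omega$ and all other batches. Let $(X,\Phi)$ be $(\hat B,\hat\Psi)$ or $(B^\star,\Psi)$; hats and stars distinguish the two cases. Let $K$ be the padded inverse of the $\Omega\times\Omega$ block of $XX^\top+\Phi$, and define
\begin{gather*}
q=\sqrt\psi\,\be_l,\qquad Q=\big[\tau^{-1/2}(X-\iota\be_lx_l^\top),\ q\big],\\
s(D)=Q^\top KDKq,\qquad J=(q^\top Kq)\,Q^\top KQ+Q^\top Kqq^\top KQ .
\end{gather*}
Both $s$ and $J$ vanish if $l\notin\Omega$. We have $\hat Q=PW$ for an invertible $W$ with $\Pi W=\tau^{-1/2}\Pi$. The update in Algorithm~\ref{alg:eff} is therefore
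\begin{equation}\label{eq:update}
\tilde b_l=\check b_l+\sqrt{\psi/\tau}\ \Pi\Big(\sum_j\hat J_j\Big)^{-1}\sum_j\hat s_j(y_jy_j^\top-\check\Theta),
\end{equation}
and $\hat V_l$ transforms in the same way.

Write $s^\star=s^\star(yy^\top-\Theta)$. In the notation of \eqref{eq:cond}, block inversion gives
\begin{equation}\label{eq:sstar}
s^\star=\Big(\sqrt{\psi/\tau}\,\Big[\frac{\hat fe}{v}+(C_S-\iota I)b_l^\star\,\frac{e^2-v}{v^2}\Big],\ \ \psi\,\frac{e^2-v}{v^2}\Big).
\end{equation}
Under Gaussian noise its covariance is $\bar J_l:=\E_lJ^\star$. The leading term of $\tilde b_l-b_l$ will be
\begin{equation}\label{eq:xi}
\xi_l^\star=\sqrt{\psi/\tau}\ \Pi\bar J_l^{-1}\frac1{m_*}\sum_js_j^\star=\frac n{n_*}\,\mathcal I_l^{-1}\sum_{j:\,l\in\Omega_j}\ell_j .
\end{equation}
The sums run over the main batch, and the second equality is the Schur complement formula. Put $V_l=\cov(\xi_l^\star)$.

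\subsection{A few key lemmas}

Call an array $(\upsilon_i)_{i\le d}$ computed from a batch \emph{diffuse} if there is an event $\mathcal E$ of probability $1-o(1)$ such that
\[
\max_i|\upsilon_i|\ind_{\mathcal E}\lesssim L^{5/4}\rho,\qquad
\E\Big[\Big|\sum_ic_i\upsilon_i\Big|^2\ind_{\mathcal E}\Bigm|\text{earlier batches}\Big]\le\eps\rho^2
\]
for all scalars $|c_i|\le1/d$ determined by earlier batches. The property is preserved by sums, by multiplication with bounded matrices determined by earlier batches, and by adding terms that are uniformly $O(\eps\rho)$.

\begin{lemma}\label{lem:fit}
In each call of $\mathsf{Fit}$, the arrays $b_i-x_i^+$ and $\bo(\psi_i-\Psi^+_{ii})/\psi$ are diffuse. With probability $1-o(1)$,
\[
L^{5/4}\|\Lambda-\Lambda^+\|\le\eps,\qquad\bo\gamma\|\Lambda-\Lambda^+\|\le\eps\rho .
\]
\end{lemma}

\begin{lemma}\label{lem:oracle}
Uniformly in $l$, we have $\bar J_l\asymp I$, $V_l\asymp\rho^2I$, $\E_l|s^\star|^2\lesssim1$ and $\E_l|s^\star|^4\lesssim m/N$. For fixed $|c_l|\le1/d$, we have $\E|\sum_lc_l\xi_l^\star|^2\lesssim\rho^2/d$.
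\end{lemma}

In the next two lemmas, $\mathcal E$ is an event of probability $1-o(1)$ that depends neither on $l$ nor on the main batch.

\begin{lemma}\label{lem:weights}
On $\mathcal E$, we have $\E_l|\hat s(yy^\top-\Theta)-s^\star|^2\le\eps$ for all $l$. Also $\max_l\|m_*^{-1}\sum_j\hat J_j-\bar J_l\|\le\eps$ with probability $1-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:center}
There are a vector $\vartheta_l$ and a matrix $D_l$, independent of the main batch, such that $\hat s(\Theta-\check\Theta)=\hat J\vartheta_l+\hat s(D_l)$ for every pattern. On $\mathcal E$,
\[
|\check b_l+\sqrt{\psi/\tau}\,\Pi\vartheta_l-b_l|\le\eps\rho,\qquad\E_l|\hat J\vartheta_l|^2+\E_l|\hat s(D_l)|^2\le\eps .
\]
Moreover, $\E\big[|\E_l\hat s(D_l)|^2\ind_{\mathcal E}\big]\le\eps/m$.
\end{lemma}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:cr}}

\paragraph{Step 1: linear expansion.} Decompose each score as
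\begin{equation}\label{eq:split}
\hat s_j(y_jy_j^\top-\check\Theta)=s_j^\star+\big[\hat s_j(y_jy_j^\top-\Theta)-s_j^\star\big]+\hat s_j(D_l)+\hat J_j\vartheta_l .
\end{equation}
The bracket is centered given the other batches. By Lemmas~\ref{lem:weights} and~\ref{lem:center}, the sum over $j$ of the two middle terms has second moment at most $\eps m$ on $\mathcal E$. Substitute into \eqref{eq:update}, and use $\bar J_l\asymp I$. On an event $\mathcal E'$ of probability $1-o(1)$, the same for all $l$, we obtain
\[
\E\,|\tilde b_l-b_l-\xi_l^\star|^2\ind_{\mathcal E'}\le\eps\rho^2 .
\]
With Lemma~\ref{lem:oracle}, this shows that $E=\tilde B-B$ satisfies $d^{-1}\|E\|_{\mathrm F}^2=O_{\PP}(\rho^2)$ and $d^{-1}\|B^{\star\top}E\|=O_{\PP}(\eps\rho)$. Lemma~\ref{lem:sub} now gives
\begin{equation}\label{eq:lin}
\Sigma^\star\err_l(U)=\xi_l^\star+O_{\PP}(\eps\rho).
\end{equation}

\paragraph{Step 2: Gaussian approximation.} By Lemma~\ref{lem:oracle}, the fourth moments of the summands of $V_l^{-1/2}\xi_l^\star$ add up to $O(1/N)$. Lyapunov's theorem and \eqref{eq:lin} give $V_l^{-1/2}\Sigma^\star\err_l(U)\Rightarrow\mathcal N(0,I)$ for any sequence of indices $l$. Weak convergence to $\mathcal N(0,I)$ is uniform over convex sets \cite{Rao}. This proves the approximation with $\Sigma_l=(\Sigma^\star)^{-1}V_l(\Sigma^\star)^{-1}$.

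For Gaussian noise $V_l=(n/n_*)\mathcal I_l^{-1}$, and $n/n_*\to1$. For general noise, the comparison of quadratic forms gives $V_l\preceq C\mathcal I_l^{-1}$ with an ordinary constant $C$. The case $k+\psi\to\infty$ is treated in Appendix~\ref{app:closed}.

\paragraph{Step 3: coverage.} By \eqref{eq:split} and Lemmas~\ref{lem:weights} and~\ref{lem:center}, $m_*^{-1}\sum_j|\hat s_j(y_jy_j^\top-\check\Theta)-s_j^\star|^2=O_{\PP}(\eps)$. The entries of $m_*^{-1}\sum_js_j^\star s_j^{\star\top}$ have variance $O(1/N)$. Hence $\hat V_l=V_l+O_{\PP}(\eps\rho^2)$. Lemma~\ref{lem:sub} gives $\Sigma R=(I+O_{\PP}(\eps))\Sigma^\star$. Since $(U-U^\star R^\top)_l=R\,\err_l(U)$, both claims of Theorem~\ref{thm:cr} follow.\qed

\subsection{Proof of auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
The input $X$ has error $\delta\lesssim L^{5/4}\rho$, by Lemma~\ref{lem:refine} for the first call and by Lemma~\ref{lem:step} for the second. In regression mode, $\delta^2/\psi\lesssim L^{5/2}/m$. So Lemma~\ref{lem:step} and \eqref{eq:eps0} show that $b_i-x_i^+$ is diffuse.

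The matrix $p^{-2}A_1Y_jY_j^\top A_2^\top$ has mean $A_1B\Lambda(A_2B)^\top$ and second moment $O(\tau^{-2})$, because the blocks are disjoint. Also $(A_aX^+)^{-1}A_aB-I=O(\|A_a(B-X^+)\|)$, and $A_a(B-X^+)$ is an average of a diffuse array. On an event of probability $1-o(1)$, the $L^2$ norm of $\|\Lambda-\Lambda^+\|$ is thus $O(L^{3/4}/\sqrt{Nd\gamma}+\eps\rho)$. Both bounds on $\Lambda^+$ follow from $1/(2d)\le\gamma\le1$ and Markov's inequality, at the cost of a small power of $M$.

In moment mode,
\[
\psi_i-\Psi^+_{ii}=(\Theta_{ii}-\overline{y_i^2})-2b_i^\top\Lambda(b_i-x_i^+)+O(L^{5/2}\rho^2+\|\Lambda-\Lambda^+\|).
\]
The last two terms are diffuse, and $\bo/\psi\lesssim1$. Bernstein's inequality bounds the first term by $O(\psi L^{5/4}/\sqrt m)$. In a combination $\sum_ic_i\overline{y_i^2}$, a sample with $k_j$ observations contributes variance $O(L^3(k_j^2+k_j\psi^2)/(dm)^2)$. Since $k\lesssim\psi$, the expected total is $O(L^{3/2}\psi^2/(dm))$. As $m\ge N$, the first term is diffuse after multiplication by $\bo/\psi$.

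In regression mode, \eqref{eq:res} gives $e_i^ae_i^{a'}=\eta_i^2+\eta_i(u_i^a+u_i^{a'})+u_i^au_i^{a'}$. The three variables $\eta_i,u_i^a,u_i^{a'}$ use noise from different blocks, so the mean is $\psi_i+O(\delta^2)$. The bias is negligible, since $\bo\delta^2/\psi\le\eps\rho$. With high probability each average has $\asymp m/L^{3/2}$ terms, and Bernstein's inequality gives $|\psi_i-\Psi_{ii}^+|\lesssim\psi L^{5/4}/\sqrt m$. For a combination over one block, condition as in Lemma~\ref{lem:step}. A sample with $k_j$ observations in that block contributes variance
\[
O\Big(L^3\big[k_j\psi^2+k_j^2\big(\delta^2+\psi/(1+k)\big)^2\big]\big/(dm)^2\Big).
\]
The expected total is $O(L^{3/2}(\psi^2/d+\delta^4)/m)\le\eps\psi^2/m$.
\end{proof}

From now on, $\mathcal E$ is the intersection of the events in this proof. On it, $\|B-\hat B\|_{2,\infty}\le\eps\bo$ and $\max_i|\hat\Psi_{ii}/\psi_i-1|\le\eps$.

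\paragraph{Bounds for a single pattern.} Let $C_\Omega=(I+\sum_{i\in\Omega}x_ix_i^\top/\Phi_{ii})^{-1}$ and $h=1\wedge(\|C_\Omega\|/\psi)$. On $\Omega$, the Woodbury formula gives
\[
K=\Phi^{-1}-\Phi^{-1}XC_\Omega X^\top\Phi^{-1}\preceq\Phi^{-1},\qquad X^\top K\be_i=C_\Omega x_i/\Phi_{ii},\qquad X^\top KX=I-C_\Omega .
\]
Since $x_i^\top C_\Omega x_i\le\Phi_{ii}$, it follows that $|K_{ii'}|\lesssim h/\psi$ for $i\ne i'$, and that $|X^\top K\be_i|\lesssim h/\bo$.

Put $Z=1+|\Omega|/(1+k)+(\hat h+h^\star)/\bh$. We always have $h/\bh\lesssim1+k$. By Lemma~\ref{lem:pattern}, $h/\bh\lesssim1$ outside an event of probability $re^{-ck}$. So every moment of $Z$ is bounded, also conditionally on any two given indices lying in $\Omega$. Writing $|S|=\sum_{i\ne l}\ind_{i\in\Omega}$ and using $|S|\le(1+k)Z$, we get
\begin{equation}\label{eq:mom}
\E_l[wZ^C]\lesssim1,\qquad\E_l[w^2Z^C]\lesssim1+1/k\le m/N .
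\end{equation}
We let $\lesssim_*$ hide an extra factor $Z^C$. Thus $h\lesssim_*\bh$ and $|S|\bh\lesssim_*1$.

We have $X^\top KX\preceq I$ and $\|(X-\be_lx_l^\top)^\top K(X-\be_lx_l^\top)\|\lesssim|S|/\psi$. Using the first bound in regression mode and the second in moment mode, we get
\begin{equation}\label{eq:b1}
q^\top Kq\lesssim1,\qquad\|Q^\top KQ\|\lesssim w,\qquad\|J\|\lesssim w .
\end{equation}
Put $\alpha_i=Q^\top K\be_i$ and $\beta_i=q^\top K\be_i$, so that $s(D)=\sum_{i,i'}\alpha_iD_{ii'}\beta_{i'}$. By Cauchy--Schwarz, $|\alpha_l|\lesssim\sqrt{w/\psi}$ and $|\beta_l|\lesssim\psi^{-1/2}$. For $i\in S$, the entrywise bounds above give
\begin{equation}\label{eq:b2}
|\alpha_i|\lesssim_*\frac{\sqrt\tau}{k\bo},\qquad|\beta_i|\lesssim_*\frac{\bh}{\sqrt\psi};\qquad\text{also}\qquad|X^\top Kq|\lesssim_*\frac{\gamma\bo}{\sqrt\psi},\qquad\sum_{i\in\Omega}|\beta_i|\lesssim_*\frac1{\sqrt\psi}.
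\end{equation}
Finally, in regression mode, and in moment mode when $S\ne\emptyset$,
\begin{equation}\label{eq:b3}
\sum_{i\in\Omega}|\alpha_i|\lesssim_*w\sqrt\tau/\bo,\qquad\|Q^\top KX\|\lesssim_*w\sqrt\tau .
\end{equation}
In regression mode this follows from \eqref{eq:b1}, \eqref{eq:b2} and $\tau\asymp1$. In moment mode, $S\ne\emptyset$ gives $1/\psi\asymp\tau/k\le w\tau$. This proves the first bound, which implies the second because $\bo\asymp1$.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Given $\Omega$, the vector $s^\star$ is a centered product of linear forms with variances $O(w)$ and $O(1)$. So \eqref{eq:mom} gives the moment bounds and the upper bounds on $\bar J_l$ and $V_l$.

\emph{Step 1: lower bounds.} We claim that
\begin{equation}\label{eq:low}
\E_l[(I-C_S)\psi^2/v^2]\gtrsim\tau I,\qquad\E_l[\psi^2/v^2]\gtrsim1 .
\end{equation}
In regression mode, Lemma~\ref{lem:pattern} gives $B_S^{\star\top}B_S^\star\succeq c(1+k)I$ with probability $\gtrsim1$. On that event $I-C_S\gtrsim I$ and $v\lesssim\psi$. In moment mode $v\lesssim\psi$ always. With $W_S=\sum_{i\in S}b_i^\star b_i^{\star\top}/\psi_i$, we have $I-C_S\succeq W_S/(1+C|S|/\psi)$. Apply Jensen's inequality to the term of each $i$, conditionally on $i\in S$. This gives $\E_l[I-C_S]\gtrsim\tau I$, and proves \eqref{eq:low}.

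For $\vartheta\in\R^{r+1}$, use \eqref{eq:sstar} to expand $\vartheta^\top s^\star$ in $1$, $\eta_l$ and $\eta_l^2-\psi_l$. The three parts are uncorrelated given $S$. The coefficient of $\eta_l$ is $\sqrt{\psi/\tau}(\Pi\vartheta)^\top\hat f/v$ plus a multiple of $e-\eta_l$. The latter is uncorrelated with $\hat f$, and $\cov(\hat f\mid S)=I-C_S$. By \eqref{eq:low}, for every noise distribution,
\begin{equation}\label{eq:varlow}
\E_l(\vartheta^\top s^\star)^2\gtrsim|\Pi\vartheta|^2 .
\end{equation}
The last diagonal entry of $\bar J_l$ is $2\E_l[\psi^2/v^2]\gtrsim1$. The triangle inequality then gives $|\vartheta_{r+1}|\lesssim(\vartheta^\top\bar J_l\vartheta)^{1/2}+|\Pi\vartheta|$. Together with the Gaussian case of \eqref{eq:varlow}, this shows $\bar J_l\gtrsim I$. Taking $\vartheta=\bar J_l^{-1}\Pi^\top x$ in \eqref{eq:varlow} shows $V_l\gtrsim\rho^2I$.

\emph{Step 2: averages over rows.} Consider one sample, and let $s^\star_{(l)}$ be its score for row $l$. It suffices to show that $\sum_{l\in\Omega}\vartheta_l^\top s^\star_{(l)}$ has variance $O(k/d^2)$ whenever $|\vartheta_l|\lesssim1/d$. Indeed, the variance in the lemma is then of order at most $(\psi/\tau)\,nk/(dm)^2\asymp\rho^2/d$. We may assume Gaussian noise.

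Given $\Omega$, the vector $g=K^\star y$ has covariance at most $\Psi^{-1}$, and $B^{\star\top}g$ has covariance $I-C_\Omega$. Before centering, the sum equals
\[
\sqrt{\psi/\tau}\,(B^{\star\top}g)^\top\sum_{l\in\Omega}\Pi\vartheta_l\,g_l+\sum_{l\in\Omega}\big(\psi\vartheta_{l,r+1}-\iota\sqrt{\psi/\tau}\,b_l^{\star\top}\Pi\vartheta_l\big)g_l^2 .
\]
Since $\var(\sum_l\lambda_lg_l^2)\lesssim\sum_l\lambda_l^2/\psi^2$, the conditional variance is of order at most
\[
|\Omega|d^{-2}\big[1+\tau^{-1}(\|I-C_\Omega\|+\iota/\psi)\big].
\]
In regression mode this has mean $O(k/d^2)$. In moment mode, $\|I-C_\Omega\|\lesssim|\Omega|/\psi$, and the terms containing $\Pi\vartheta_l$ cancel when $|\Omega|=1$. The variance is therefore $O(|\Omega|d^{-2}[1+(|\Omega|-1)/k])$, which also has mean $O(k/d^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
For $u$ supported on $\Omega$, put $\nu(u)=|\hat B^\top u|+\sqrt\psi|u|+\bo|u|_1$. With $\Delta=B-\hat B$,
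\[
\Theta-\hat\Theta=\hat B(\Lambda-I)\hat B^\top+\hat B\Lambda\Delta^\top+\Delta\Lambda\hat B^\top+\Delta\Lambda\Delta^\top+\Psi-\hat\Psi,\qquad B^\star-\hat B=\hat B(G-I)+\Delta G .
\]
Since $|\Delta^\top u|\le\eps\bo|u|_1$, we obtain
\begin{equation}\label{eq:nu}
|u'^\top(\Theta-\hat\Theta)u|\le\eps\nu(u)\nu(u'),\qquad|(B^\star-\hat B)^\top u|\le\eps\nu(u).
\end{equation}
By \eqref{eq:b1} and \eqref{eq:b2}, for both parameter values $\nu(Kq)\lesssim_*1$, and each column of $KQ$ has $\nu\lesssim_*\sqrt w$. For the $\ell_1$ part, note that $|S|\sqrt\tau/k=(|S|/k)^{1/2}(|S|\bh)^{1/2}$.

Let $\hat c,c^\star$ be corresponding columns of $\hat Q,Q^\star$. Then $|u^\top(\hat c-c^\star)|\le\eps\sqrt w\,\nu(u)$. In regression mode this is \eqref{eq:nu}. In moment mode it follows from Cauchy--Schwarz over $S$ and $|S|/(\tau\psi)\lesssim w$. For $u=\hat K\hat c-K^\star c^\star$ we therefore have
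\[
u^\top\Theta u=u^\top(\Theta-\hat\Theta)\hat K\hat c+u^\top(\hat c-c^\star)\lesssim_*\eps w .
\]
For the column $q$ the same bound holds without the factor $w$. These are the variances of the differences between the linear forms that make up $\hat s$ and $s^\star$. Hence $\E[|\hat s(yy^\top-\Theta)-s^\star|^2\mid\Omega]\lesssim_*\eps w$. Since $\hat K=\hat K\hat\Theta\hat K$ and $K^\star=K^\star\Theta K^\star$, the same bounds and \eqref{eq:nu} give $\|\hat J-J^\star\|\lesssim_*\eps w$. Now take expectations using \eqref{eq:mom}.

Finally, by \eqref{eq:ros} and \eqref{eq:b1}, with high probability every matrix $m_*^{-1}\sum_j\hat J_j$ is within $O(\sqrt{L/N}+L^2/N)\le\eps$ of its conditional mean.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
In this proof $X=\hat B$, and we omit the other hats. Put $\Delta=B-X$, $\check\Delta=\check B-X$, $\Xi=\Lambda-\check\Lambda$ and $\zeta_i=\psi_i-\check\Psi_{ii}$. Then
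\[
\Theta-\check\Theta=X\Gamma^\top+\Gamma X^\top+\mathsf{diag}(\zeta)+D^\circ,
\]
where
\[
\Gamma=(B-\check B)\Lambda+\check\Delta\Xi,\qquad D^\circ=X\Xi X^\top+\Delta\Lambda\Delta^\top-\check\Delta\check\Lambda\check\Delta^\top .
\]
By Lemma~\ref{lem:fit} and \eqref{eq:eps0}, $\Gamma_i=b_i-\check b_i+O(\eps\rho)$, and the arrays $\Gamma_i$ and $\bo\zeta_i/\psi$ are diffuse.

\emph{Step 1: separating row $l$.} Let $D^\circ_l$ equal $D^\circ$, except that its $(l,l)$ entry is set to zero in moment mode. Define
\[
D_l=D^\circ_l+\sum_{i\ne l}\big(X\Gamma_i\be_i^\top+\be_i\Gamma_i^\top X^\top+\zeta_i\be_i\be_i^\top\big).
\]
Then $\Theta-\check\Theta-D_l=Q\vartheta_lq^\top+q\vartheta_l^\top Q^\top$ for a vector $\vartheta_l$ with $\sqrt{\psi/\tau}\,\Pi\vartheta_l=\Gamma_l$. Applying $s$ to this matrix gives $J\vartheta_l$. The number $2\psi\vartheta_{l,r+1}$ equals $\zeta_l$ in regression mode and $\Theta_{ll}-\overline{y_l^2}$ in moment mode. The proof of Lemma~\ref{lem:fit} thus gives $|\vartheta_l|\lesssim L^{5/4}/\sqrt m$. By \eqref{eq:mom} and \eqref{eq:b1}, $\E_l|J\vartheta_l|^2\lesssim L^{5/2}/N$.

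\emph{Step 2: the term $D^\circ_l$.} By \eqref{eq:b2}, \eqref{eq:b3} and Lemma~\ref{lem:fit},
\[
|s(D^\circ_l)|\lesssim_*w\sqrt{\tau/\psi}\,\big(\bo\gamma\|\Xi\|+L^{5/2}\rho^2/\bo\big)\le\eps w/\sqrt m .
\]
In moment mode we used the entrywise bound on $D^\circ_l$, the relations $\bo\asymp\gamma\asymp1$, and the fact that $s(D^\circ_l)=0$ when $S=\emptyset$.

\emph{Step 3: the other rows.} A row $i\in S$ contributes to $s(D_l)$ the amount
\[
\big[\alpha_i(X^\top Kq)^\top+\beta_iQ^\top KX\big]\Gamma_i+\frac{\psi\alpha_i\beta_i}{\bo}\cdot\frac{\bo\zeta_i}{\psi}.
\]
By \eqref{eq:b2}, \eqref{eq:b3} and $kw\bh\lesssim_*1$, both coefficients are $\lesssim_*k^{-1}\sqrt{\tau/\psi}$. Hence $|s(D_l)|\lesssim_*wL^{5/4}/\sqrt m$, and $\E_l|s(D_l)|^2\lesssim L^{5/2}/N$.

Row $i$ lies in $S$ with probability $p=k/d$. So in $\E_ls(D_l)$ the two diffuse arrays have coefficients of size $O(d^{-1}\sqrt{\tau/\psi})$. These coefficients depend only on $(\hat B,\hat\Psi)$, which is computed before the second call of $\mathsf{Fit}$. The resulting combination has second moment at most $\eps\rho^2\tau/\psi\asymp\eps/m$ on $\mathcal E$. Step~2 and \eqref{eq:mom} give the same bound for the contribution of $D^\circ_l$.
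\end{proof}

\subsection{The closed-form covariance}\label{app:closed}

Suppose $k+\psi\to\infty$, so that $\chi=O(1)$ and $\bh\to0$. Put $h_S=1\wedge(\|C_S\|/\psi)$, which obeys the same moment bounds as $h$. We have $\|I-C_S\|\le\tr(I-C_S)\lesssim|S|h_S$ and $1-\psi_l/v\lesssim h_S$.

We compare the score $\ell$ in \eqref{eq:info} with $\ell^0=\hat f\eta_l/\psi_l$. Given $S$, the variance of $e/v-\eta_l/\psi_l$ is $1/\psi_l-1/v$. Hence
\[
\E_l|\hat fe/v-\ell^0|^2\lesssim\E_l[|S|h_S^2]/\psi\lesssim\bh\tau/\psi .
\]
The second part of $\ell$ has second moment $O(\E_l|(C_S-\bar C)b_l^\star|^2/v^2)$. Since $\bar C$ is a weighted mean, this expectation can only increase if $\bar C$ is replaced by $0$ or by $I$. The first choice gives $O(\bh/\psi)$, and the second gives $O(\tau/\psi^2)$. Use the first if $\psi\le k$ and the second otherwise. In both cases $\E_l|\ell-\ell^0|^2\lesssim\bh\tau/\psi$.

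For every noise distribution, $\cov(\ell^0)=\E_l[I-C_S]/\psi_l$. Let $\bar W=\E_lW_S$ and $C_0=(I+\bar W)^{-1}$. Then
\[
C_S=C_0-C_0(W_S-\bar W)C_0+C_0(W_S-\bar W)C_S(W_S-\bar W)C_0 .
\]
So $\|\E_lC_S-C_0\|\lesssim\|C_0\|^2k/\psi^2\lesssim\bh\tau$, whereas $I-C_0\asymp\tau I$. Both $\mathcal I_l^{-1}$ and $V_l$ therefore equal $(1+o(1))(\psi_l/m)(I+\bar W^{-1})$. Since $\bar W=(1+O(1/d))\,pB^{\star\top}\Psi^{-1}B^\star$, this is \eqref{eq:closed}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Lower bounds (Theorems~\ref{thm:lam} and~\ref{thm:minimax})}

The following lemma converts a subspace estimate into an estimate of one row of the loading matrix.

\begin{lemma}\label{lem:reduce}
Let $B_0$ and $B_1=B_0+\be_l\beta^\top$ have bounded rows and singular values of order $\sqrt d$. For $s=0,1$, put $U_s=B_s(B_s^\top B_s)^{-1/2}$ and $R_s=\sgn(\hat U^\top U_s)$, and let $\delta_s$ be row $l$ of $\hat UR_s-U_s$. Suppose that $\|\hat UR_s-U_s\|\le1/2$ and $|\delta_s|\le d^{-1/2}$ for at least one $s$. Then
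\[
(B_0^\top B_0)^{1/2}(\delta_0-\delta_1)=\beta+O(|\beta|/\sqrt d).
\]
\end{lemma}

\begin{proof}
The two Gram matrices differ by $O(|\beta|)$, so their inverse square roots differ by $O(|\beta|d^{-3/2})$. Hence $\|U_1-U_0\|\lesssim|\beta|/\sqrt d$, and row $l$ of $U_1-U_0$ is $(B_0^\top B_0)^{-1/2}\beta+O(|\beta|d^{-3/2})$. One of the matrices $\hat U^\top U_s$ has all singular values at least $1/2$, so $\|R_1-R_0\|\lesssim|\beta|/\sqrt d$. Since $|\hat U_l|\lesssim d^{-1/2}$, the change of rotation moves row $l$ by $O(|\beta|/d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lam}}

We keep the conventions of Appendix~\ref{app:B}, with $\iota=\ind_{\psi>k}$. We use the local asymptotic minimax theorem \cite[Theorem~3.11.5]{VW} in the following form. Suppose that $\log(d\PP_u/d\PP_0)=u^\top\mathsf Z_n-|u|^2/2+o_{\PP}(1)$ for each $u\in\R^{r+1}$, where $\mathsf Z_n\Rightarrow\mathcal N(0,I)$ under $\PP_0$. Then every statistic $\mathsf T_n$ and every compact, convex, symmetric $\mathcal C$ satisfy
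\begin{equation}\label{eq:lam}
\inf_{F\ \rm finite}\ \limsup_n\ \min_{u\in F}\PP_u(\mathsf T_n-\Pi u\in\mathcal C)\le\mathcal N(0,I_r)\{\mathcal C\}.
\end{equation}

\paragraph{Step 1: the submodel.} Put $\rho_*=\sqrt{\psi/(m\tau)}$. Since $\mathcal I_l^{-1}=\rho_*^2\Pi\bar J_l^{-1}\Pi^\top$, the matrix $\rho_*\mathcal I_l^{1/2}\Pi\bar J_l^{-1/2}$ has orthonormal rows. Choose an orthogonal $O$ that turns it into $\Pi$ by right multiplication. Put $\vartheta=\bar J_l^{-1/2}Ou$ and $\beta=\rho_*\Pi\vartheta$, so that $\mathcal I_l^{1/2}\beta=\Pi u$. Under $\PP_u$, row $l$ has loading $b_l^\star+\beta$ and noise variance
\[
\psi_l+2\psi\vartheta_{r+1}/\sqrt m-\iota\,(2\beta^\top b_l^\star+|\beta|^2)=(1+o(1))\psi_l .
\]

\paragraph{Step 2: local asymptotic normality.} Only the law of $y_l$ given $y_S$ changes. Its mean moves by $\varsigma\sqrt v$ and its variance becomes $(1+\lambda)v$, where
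\[
\varsigma=\beta^\top\hat f/\sqrt v,\qquad\lambda v=2\psi\vartheta_{r+1}/\sqrt m+2\beta^\top(C_S-\iota I)b_l^\star+\beta^\top(C_S-\iota I)\beta .
\]
We have $\|I-C_S\|\lesssim1\wedge(w\tau)$ and $|C_Sb_l^\star|^2\le v$. Thus, given $S$, the variable $\varsigma$ is Gaussian with variance $O(w/m)$, and $|\lambda|\lesssim\sqrt{w/m}$. The term quadratic in $\beta$ contributes at most $\eps\sqrt{w/m}$ to $\lambda$.

By \eqref{eq:mom}, all samples have $|\lambda|\le1/2$ with probability $1-o(1)$. With $g=e/\sqrt v$, the log-likelihood ratio of one sample is then
\[
\Big[\varsigma g+\frac\lambda2(g^2-1)\Big]+\Big[\frac{\lambda^2}4-\frac{\lambda^2g^2}2-\frac{\varsigma^2}2-\lambda\varsigma g\Big]+O\big((1+g^2)(|\varsigma|+|\lambda|)^3\big).
\]
By \eqref{eq:sstar}, the first bracket is $\vartheta^\top s^\star/\sqrt m$, up to a centered term of variance at most $\eps/m$. The mean of the second bracket is $-1/2$ times the variance of the first. By \eqref{eq:mom}, the sum of the second brackets has variance $O(1/N)$, and the sum of the remainders has mean absolute value $O(N^{-1/2})$. This gives the required expansion with $\mathsf Z_n=O^\top\bar J_l^{-1/2}m^{-1/2}\sum_{j\le n}s_j^\star$. Lemma~\ref{lem:oracle} and Lyapunov's theorem give $\mathsf Z_n\Rightarrow\mathcal N(0,I)$.

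\paragraph{Step 3: conclusion.} Apply Lemma~\ref{lem:reduce} with $B_0=B^\star$ and $B_1=B_u$. The statistic $\mathsf T_n=\mathcal I_l^{1/2}\Sigma^\star\delta_0$ does not depend on $u$. On the event in the theorem, $\mathsf T_n-\Pi u$ is within $o(1)$ of $\mathcal C$. Apply \eqref{eq:lam} to closed neighborhoods of $\mathcal C$, and let them shrink. This proves the lower bound.

For Algorithm~\ref{alg:eff}, \eqref{eq:xi} and \eqref{eq:lin} give $\mathsf T_n=\Pi\mathsf Z_n+o_{\PP}(1)$ under $\PP_0$, since $n_*/n\to1$. By Le Cam's third lemma, $\mathsf T_n-\Pi u\Rightarrow\mathcal N(0,I)$ under $\PP_u$. Contiguity and Lemma~\ref{lem:reduce} transfer this to $\mathcal I_l^{1/2}\Sigma^\star\err_l(U)$.\qed

\subsection{Proof of the lower bounds in Theorem~\ref{thm:minimax}}

Constants here are again free of $\chi$. Let all noise variances equal $\psi$. Divide the rows other than $l$ into $r$ nearly equal \emph{types}, and give type $s$ the loading $\sqrt r\,\be_s$. We compare two bounded values $b,b'$ of row $l$ with $|b-b'|=t=c'\sqrt d\,\varrho=o(1)$, where $c'$ is a small constant. Both models lie in $\mathcal M$ for large $d$.

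By Lemma~\ref{lem:reduce}, if $c$ is small compared with $c'$, no estimate has $|\err_l|<c\varrho$ under both models. So it suffices to bound their total variation distance by $1/3$. If $S$ contains $n_s$ rows of type $s$, then $C_S$ is diagonal with entries $\psi/(\psi+rn_s)$. Hence
\[
\tr(I-C_S)\lesssim1\wedge\frac{|S|}{1+\psi},\qquad\E\,\tr(I-C_S)\lesssim\tau .
\]
Note also that $N\asymp m\bk$ when $\psi\le1$.

\paragraph{Rank one.} Take $b=t/2$ and $b'=-t/2$. The conditional variances in \eqref{eq:cond} agree and are at least $\psi$. The Kullback--Leibler divergence is therefore $O(mt^2\tau/\psi)=O(t^2N(1+1/\psi))=O(c'^2)$, and Pinsker's inequality applies. The case $N_r\le1/10$ does not arise, since $N_1\ge N$.

\paragraph{Higher rank.} Take $b=(1,\dots,1)^\top$ and $b'$ with $|b'|=|b|$. The conditional variances satisfy $v\asymp v'\asymp\psi+\tr\,C_S$. Because the norms agree,
\[
|v-v'|\lesssim t\min\{\tr\,C_S,\ \tr(I-C_S)\}.
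\]
A sample with pattern $S\cup\{l\}$ thus contributes a divergence of order at most
\[
\frac{t^2\tr(I-C_S)}{v}+\frac{(v-v')^2}{v^2}\lesssim\frac{t^2\tr(I-C_S)}v .
\]

Call such a sample \emph{complete} if $S$ contains every type. The expected number of complete samples is at most $N_r$. For the other samples $v\gtrsim1+\psi$, so together they contribute $O(t^2N)$. If $\psi\ge1$, this bound covers all samples. If $\psi<1$, the complete samples contribute $O(t^2N_r/\psi)$. The total is $O(c'^2)$ in the first case of the theorem, and also whenever $\psi>\bk^{r-1}$.

If $N_r\le1/10$, condition on the patterns, which have the same law under both models. With probability at least $9/10$ no sample is complete. Pinsker's and Jensen's inequalities then bound the total variation distance by $1/10+Ct\sqrt N\le1/3$. This proves (a).

\paragraph{Part (b).} Here $k<1$ and $\psi<1$. The set $S$ contains every type with probability $\gtrsim k^r$, and in that case $I-C_S\succeq I/2$ and $v\lesssim\psi$. By \eqref{eq:info}, both models have $\mathcal I_l\gtrsim(N_r/\psi)I$. Therefore
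\[
\|\Seff_l\|\lesssim\frac{\psi}{dN_r}\asymp\frac{\psi k^{1-r}}{dN}=o(\varrho^2).
\]
Given $c_0>1/(r-1)$, choose $c\in(1/(r-1),c_0)$, and take $k=d^{-c}$, $\psi=k^r$ and $n=\lceil d^2/k^2\rceil$. Then $N\asymp d$ and $N_r\asymp d^{1-c(r-1)}\to0$. Assumption~\ref{as} and \eqref{eq:R} hold, and so do the hypotheses of (b). The conclusion of Theorem~\ref{thm:main} would give $|\err_l|=o_{\PP}(\varrho)$ under both models, contradicting the lower bound.\qed

\end{document}
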